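\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bdd}{\partial}

\title{Levelling a tunnel in an arbitrary bridge sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goda, Scharlemann and Thompson proved that an unknotting tunnel can be slid into any minimal bridge sphere of its knot. We show that every tunnel can be slid into every bridge sphere, minimal or not. The same holds for tunnel number one links with knotted components. The new cases do not come from the old ones by perturbation: there are tunnel number one knots of bounded bridge number with unperturbed bridge spheres having arbitrarily many bridges. We also show that the theorem fails for unstabilized systems of several tunnels, already for $4$--bridge knots in minimal bridge position.
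\end{abstract}

\maketitle

\section{Background}

Let $K\subset S^3$ be a nontrivial knot. A sphere $S$ transverse to $K$ is an \emph{$n$--bridge sphere} if each of the balls $B_+,B_-$ that it bounds meets $K$ in $n$ arcs which are simultaneously parallel into $S$. The arcs are \emph{bridges} and the disks of parallelism are \emph{bridge disks}. The sphere is \emph{minimal} if $n$ is as small as possible for $K$. Bridge spheres are considered up to isotopy through spheres transverse to $K$.

\begin{definition}
$S$ is \emph{perturbed} if two bridge disks on opposite sides meet in a single point, which lies on $K$. It is \emph{weakly reducible} if $S-K$ has disjoint compressing disks in $B_+-K$ and $B_--K$, and is \emph{strongly irreducible} otherwise.
\end{definition}

\noindent\textbf{Notation.} A regular neighborhood of $X$ is written $\eta(X)$.
\medskip

An arc $\gamma$ meeting $K$ in its ends is a \emph{tunnel} if the exterior of $\eta(K\cup\gamma)$ is a handlebody. We allow $\gamma$ to be changed by slides and isotopies, that is, in any way that changes $\eta(K\cup\gamma)$ by an isotopy preserving $K$. We say that $\gamma$ \emph{can be levelled in $S$} if it can be moved in this way to lie in $S$. Its ends may then coincide. Such a level loop is equivalent to a level eyeglass in the sense of \cite{GST}.

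Answering a question of Morimoto, Goda, Scharlemann and Thompson proved:

\begin{theorem}[\cite{GST}]\label{thm:gst}
Every tunnel of $K$ can be levelled in every minimal bridge sphere of $K$.
\end{theorem}

Scharlemann and Thompson \cite{ST1} identified the $\theta$--curve that results from levelling, and Cho and McCullough \cite{CM} showed that its constituent knots are also in minimal bridge position. Scharlemann and Thompson \cite{ST2} found a level edge in any genus two Heegaard spine in thin position. All of these results assume a global minimum, of bridge number or of width.

For $2$--bridge knots \cite{Ot2} and torus knots \cite{Oz}, every nonminimal bridge sphere is perturbed, and levelling in such a sphere follows easily from Theorem \ref{thm:gst}. But Ozawa and Takao \cite{OT} found a knot with an unperturbed bridge sphere that is not minimal, and there are more examples in \cite{JKOT}. So one can ask whether a tunnel is compatible with all the bridge spheres of its knot, or only with the minimal ones. Our main result answers this.

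\begin{theorem}\label{thm:main}
Let $K$ be a knot with a tunnel $\gamma$, and let $S$ be any bridge sphere for $K$. Then $\gamma$ can be levelled in $S$.
\end{theorem}

In Section \ref{sec:char} we describe how $\gamma$ lies in $S$, and in Section \ref{sec:links} we extend the theorem to links with knotted components. The next result shows that Theorem \ref{thm:main} covers spheres which cannot be reached from Theorem \ref{thm:gst} by perturbing.

\begin{theorem}\label{thm:nonminimal}
For all $n>m\geq 7$ there is a tunnel number one knot of bridge number at most $m$ which has a strongly irreducible, unperturbed $n$--bridge sphere.
\end{theorem}

Once minimality is removed, the strongest statement one could hope for is that every tunnel system of every knot can be levelled. This is false.

\begin{theorem}\label{thm:systems}
For $g\geq4$, the untwisted Whitehead double of the $(2,2g+1)$ torus knot has an unstabilized system of $2g$ tunnels that cannot be levelled in any bridge sphere with at most $g$ bridges. In particular, it cannot be levelled in any minimal bridge sphere.
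\end{theorem}

These systems do not realize the tunnel number. We do not decide whether systems that realize a tunnel number greater than one can always be levelled. Nor do we treat links with an unknotted component.

The proof of Theorem \ref{thm:main} does not use Theorem \ref{thm:gst}, but it follows the plan of \cite{GST}: thin the tunnel while keeping the bridge position of $K$, use a theorem of Morimoto to exclude thin levels, and apply Gabai's argument \cite{G} to a meridian disk. There are two main changes. Thinness of $K$ is replaced by strong irreducibility of $S$. Also, a Scharlemann cycle argument lets us keep the tunnel an arc until the last step, so that eyeglasses never have to be thinned.

\section{Positions of a knot and its tunnel}

Put $\Gamma=K\cup\gamma$, where $\gamma$ has distinct ends. Let $H=\eta(\Gamma)$, let $V$ be the complementary handlebody, and let $F$ be their common boundary. For a sphere $Q$ that meets $H$ in essential disks, put $Q^*=Q\cap V$. The pieces of $F$ cut along $\bdd Q^*$ are the \emph{regions} of $Q$.

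A ball $N$ is a \emph{cone} if $\Gamma\cap N$ is a tree and $N\cap V$ is a product between $F\cap N$ and $(\bdd N)^*$. The ends of the tree are its \emph{feet}. We use Morimoto's theorem on genus two splittings in the following form.

\begin{proposition}[\cite{Mo}]\label{prop:mor}
Suppose that $Q\cap H$ is a nonempty union of nonseparating disks and that $Q^*$ is incompressible in $V$. Then $Q^*$ is parallel in $V$ to a region. In particular, if $Q$ is transverse to the $\theta$--curve $\Gamma$, then $Q$ bounds a cone.
\end{proposition}

Fix the standard height function on $S^3$.

\begin{definition}
A \emph{position} is the result of an ambient isotopy of $(K,\gamma,S)$ and slides of $\gamma$, subject to the following conditions.
\begin{enumerate}
\item Each vertex of $\Gamma$ has two edges below it and one above (a \emph{$\lambda$--vertex}), or two above and one below (a \emph{$Y$--vertex}).
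\item The vertices and the interior extrema of the edges, together called \emph{critical points}, are finite in number and have distinct heights.
\item All maxima of $K$ lie above all its minima, and $S$ is isotopic to a level sphere separating them.
\end{enumerate}
\end{definition}

As in \cite{GST}, $\lambda$--vertices count as maxima of $\Gamma$ and $Y$--vertices count as minima. The other critical points are \emph{regular}. An extremum of $K$ may occur at a vertex.

\begin{definition}
Let $c$ be the number of critical points of $\Gamma$. Let $i$ be the number of pairs consisting of a maximum and a minimum of $\Gamma$ with the maximum higher. A position is \emph{thinnest} if it minimizes $(c,i)$ in lexicographic order. We say that $\Gamma$ is in \emph{bridge position} if all its maxima lie above all its minima.
\end{definition}

For the rest of this section, suppose that $\Gamma$ is in bridge position, and take $S$ to be a level sphere between the maxima and the minima. Since $\Gamma\cap B_+$ has only maxima, $B_+$ has a \emph{cone decomposition}: a family of disjoint disks missing $H$ which cuts $B_+$ into cones and balls disjoint from $\Gamma$. Everything we say about $B_+$ has a counterpart for $B_-$.

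\begin{lemma}\label{lem:cone}
Let $E\subset V\cap B_+$ be a disk whose boundary lies in $S^*$, or consists of an arc in $S^*$ and an arc in $F$. Then some cone decomposition misses $E$.
\end{lemma}

\begin{proof}
Closed curves of intersection are removed in the usual way. If arcs remain, take an outermost subdisk $E'\subset E$ that misses $F$. It lies in one ball of the decomposition. The punctured boundary of a cone is incompressible in the cone, so $E'$ cuts off from that ball a ball disjoint from $\Gamma$. Surgery along $E'$ therefore gives a cone decomposition with fewer arcs of intersection.
\end{proof}

Suppose also that $\gamma$ meets $S$. Then each component of $\Gamma\cap B_+$ is an arc, or a bridge of $K$ with one end of $\gamma$ attached, or a bridge of $K$ with both ends of $\gamma$ attached. It has two, three or four feet accordingly.

\begin{definition}
An \emph{upper shadow} is an arc $\alpha\subset S$ joining two distinct feet of a component $X$ of $\Gamma\cap B_+$, and otherwise missing $\Gamma$, such that $\alpha\cap V$ and an arc in $F$ cobound a disk in $V\cap B_+$. It is \emph{good} unless $X$ has four feet and the ends of $\alpha$ are both in $K$ or both in $\gamma$.
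\end{definition}

By Lemma \ref{lem:cone}, the upper shadows are exactly the arcs in $S$ which join two feet within the boundary of a cone of some cone decomposition.

\begin{lemma}\label{lem:arch}
Let $\alpha$ be a good upper shadow. After slides and isotopies in $B_+$ that keep $\Gamma$ in bridge position and preserve $(c,i)$, the lowest maximum is an \emph{arch over $\alpha$}. This means that the two edges descending from it run to the ends of $\alpha$ in the vertical strip over $\alpha$, and that the rest of $\Gamma\cap B_+$ is vertical below its level.
\end{lemma}

\begin{proof}
Take a cone decomposition with $\alpha$ in the boundary of a cone. In the boundary of each cone choose a disk of $S$ containing the feet, and containing $\alpha$ in the relevant case. These disks are disjoint. Over each one build a trivalent tree with the given feet and with only maxima, starting with an arch over $\alpha$ below all other maxima.

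The product structures of the cones isotope $H\cap B_+$ to a neighborhood of the new trees. The isotopy can be chosen to match the arcs of $K$, since these are unknotted in the balls of $H\cap B_+$. A tree with $k$ feet and only maxima has $k-1$ maxima, so $(c,i)$ is unchanged. Finally, the complement of $K$ in the new graph is an arc unless the first vertex of a tree with four feet joins two feet of the same kind. This is excluded because $\alpha$ is good.
\end{proof}

\section{Compressing a strongly irreducible sphere}\label{sec:compress}

We need two results of Hayashi and Shimokawa \cite{HS}, which are analogues of theorems of Casson and Gordon \cite{CG}. They are also proved, for graphs, by Taylor and Tomova \cite{TT}.

\begin{theorem}\label{thm:hs}
Let $S$ be a bridge sphere for a nonsplit link $L\subset S^3$ with no unknotted component.
\begin{enumerate}
\item If $S$ is weakly reducible, then $S$ is perturbed or the exterior of $L$ contains an essential meridional planar surface.
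\item Let $M\supset S$ be the complement of finitely many open balls. Suppose that $S$ is a bridge surface for $(M,L\cap M)$ and that $S-L$ is compressible to both sides in $M-L$. If $\bdd M-L$ is compressible in $M-L$, then $S$ is weakly reducible.
\end{enumerate}
\end{theorem}

By Gordon and Reid \cite{GR}, the exterior of a tunnel number one knot contains no essential meridional planar surface. Hence every unperturbed bridge sphere of $K$ is strongly irreducible. Until Section \ref{sec:proof}, we assume that $S$ is unperturbed.

\begin{definition}
Cut $B_+$ along a nonempty family of disjoint compressing disks for $S-K$. Keep some of the resulting balls, each meeting $K$, and push them slightly into $B_+$. Their union, or its image under an isotopy preserving $K$, is an \emph{upper system}. \emph{Lower systems} are defined symmetrically.
\end{definition}

Each ball of an upper system meets $K$ in a trivial tangle. Cutting an upper system along a further compressing disk gives another upper system. If a level sphere lies above some but not all maxima of $K$, then the ball above it is an upper system: cut $B_+$ along disks enclosing the lower maxima.

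The sphere $S$ is a bridge surface for the complement of an upper system $\mathcal B$. So Theorem \ref{thm:hs}(2) gives:
\begin{equation}\label{eq:outside}
\bdd\mathcal B-K\ \text{ is incompressible in the complement of }K\cup\operatorname{int}\mathcal B.
\end{equation}

\begin{lemma}\label{lem:two}
Let $Q$ be a level sphere above some maximum of $K$. Perform any sequence of surgeries on $Q$ along disks disjoint from $K$. If a resulting sphere $Q'$ meets $K$ in exactly two points, then $Q'$ bounds a ball which meets $K$ in an unknotted arc lying above $Q$.
\end{lemma}

\begin{proof}
We show that at each stage the spheres that meet $K$ bound an upper system, and that this system meets $K$ in the part of $K$ above $Q$. This is true at the start. Surgery on a sphere that misses $K$ is irrelevant. Surgery along a curve that bounds a disk in the punctured sphere changes the system by an isotopy fixing $K$, since $S^3-K$ is irreducible. By \eqref{eq:outside}, any other surgery is along a compressing disk inside the system.
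\end{proof}

\begin{definition}
A tunnel is in \emph{standard position} if it is an arc in $S$ and, on one side of $S$, it joins two different bridges and the bridges have disjoint bridge disks missing its interior.
\end{definition}

\begin{lemma}\label{lem:key}
Suppose that $\gamma$ lies inside an upper or lower system, or that $\Gamma$ is in bridge position and $\gamma$ misses $S$. Then $\gamma$ can be put in standard position.
\end{lemma}

\begin{proof}
We may assume that $\gamma\subset B_+$. We first find a cone $B$ that contains $\gamma$ and is cut from $B_+$ by disks missing $\Gamma$. Under the second hypothesis a cone decomposition provides one.

Under the first hypothesis, start with the ball $B$ of the system that contains $\gamma$. As long as $(\bdd B)^*$ compresses in $B\cap V$, cut along a compressing disk and keep the piece containing $\gamma$. The process stops because the number of punctures drops. By \eqref{eq:outside}, $(\bdd B)^*$ is then incompressible in $V$, so $\bdd B$ bounds a cone by Proposition \ref{prop:mor}. If the cone were outside $B$, it would contain no vertex and so would meet $K$ in one unknotted arc. Then $K\cap B$ would also be one unknotted arc, and $K$ would be trivial. Hence $B$ is the cone.

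The tree $\Gamma\cap B$ consists of two bridges joined by $\gamma$. Slide each end of $\gamma$ to a foot of its bridge. The product structure then moves $\gamma$ into $\bdd B$ and gives disjoint bridge disks that miss its interior. These three arcs in $\bdd B$ can be pushed off the cutting disks, and so into $S$. The remaining bridges have bridge disks outside $B$.
\end{proof}

\section{A thinnest $K\cup\gamma$ has no thin level}

\begin{proposition}\label{prop:thin}
If $\gamma$ cannot be levelled in $S$, then in a thinnest position $\Gamma$ is in bridge position.
\end{proposition}

\begin{proof}
Otherwise there is a level sphere $Q$ such that the next critical point below it is a maximum $y$ and the next one above it is a minimum.

\medskip\noindent\textbf{Case A.} $Q$ misses $\gamma$.

By symmetry, suppose that $\gamma$ lies above $Q$. Then $y$ is a maximum of $K$, and the ball above $Q$ is an upper system containing $\gamma$. Lemma \ref{lem:key} levels $\gamma$, a contradiction.

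\medskip\noindent\textbf{Case B.} $Q$ meets $\gamma$.

Compress $Q^*$ in $V$ until it is incompressible, and let $Q'$ be one of the resulting spheres that meets $\gamma$. By Proposition \ref{prop:mor}, $Q'$ bounds a cone $N$. Let $X=\Gamma\cap N$, let $w$ be a foot of $X$ in $\gamma$, and let $g$ be the edge of $X$ at $w$. By symmetry, suppose that $g$ leaves $w$ downwards.

If $X=g$, let $x$ be its other foot. Otherwise $g$ ends at a vertex $v$ and $X\cap K$ is an arc $k$. In that case let $x$ be an end of $k$ such that no vertex lies on $k$ strictly between $v$ and $x$.

The product structure of $N$ gives a disk across which $g$ can be slid and isotoped to an arc $\alpha\subset Q'$ from $w$ to $x$. We can choose $\alpha$ to miss the compressing disks, so that $\alpha\subset Q$. The disk may cross $Q$, but it meets $\Gamma$ only along $X$. Thus the move fixes $K$ and the rest of $\gamma$. Tilt $\alpha$ slightly to get a new position.

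If $X=g$ and $g$ leaves $x$ upwards, then $g$ has at least two critical points and $\alpha$ can be made monotone. So $c$ drops.

In every other case, $\alpha$ can be tilted to contribute just one critical point. This is a minimum at about the level of $Q$, either regular or a $Y$--vertex near $x$. The move deletes the critical points in the interior of $g$. It also deletes $v$, unless $v$ is an extremum of $K$, in which case $v$ survives as a regular extremum.

If two or more critical points are deleted, then $c$ drops. If exactly one is deleted, it is the first critical point met on following $g$ down from $w$, and it is a minimum. (If that point is $v$, then $K$ is monotone there, so $v$ is a $Y$--vertex.) This minimum was below $y$ and has been replaced by one above $y$. So $c$ is unchanged and $i$ drops.

It remains to exclude the possibility that nothing is deleted. Then $g$ descends monotonically to $v$, and $v$ is an extremum of $K$. Since some edge descends from $v$, it is a maximum of $K$, and it lies below $Q$. By Lemma \ref{lem:two}, $Q'$ bounds a ball that meets $K$ in an unknotted arc above $Q$. This ball is not $N$, because $v\in N$, so it is the complementary ball. Since $k$ is unknotted in $N$, the knot $K$ is trivial, a contradiction.
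\end{proof}

\section{Outermost disks}

Let $Q$ be a sphere meeting $H$ in essential disks. Let $D\subset V$ be an essential disk such that $\bdd D$ and $\bdd Q^*$ form no bigons in $F$. The arcs into which $\bdd Q^*$ cuts $\bdd D$ are \emph{corners}. Each corner is essential in its region.

A \emph{family} is a maximal set $x_1,\dots,x_N$ of parallel components of $\bdd Q^*$, listed in order. If $N\geq2$, a corner that joins $x_1$ to $x_N$ outside the annulus spanned by the family is a \emph{return}.

\begin{lemma}\label{lem:count}
Suppose that $N\geq 2$ and that $x_1$ and $x_N$ lie in the boundary of a planar region $R$ outside that annulus. Then no corner in $R$ with both ends on $x_1$ cuts off an annulus containing $x_N$.
\end{lemma}

\begin{proof}
Otherwise every corner in $R$ with an end on $x_N$ has its other end on $x_1$. Then $\bdd D$ meets $x_1$ more often than the parallel curve $x_N$, which is impossible without bigons.
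\end{proof}

\begin{lemma}\label{lem:return}
Suppose that $D\cap Q$ is a nonempty union of arcs. Then the corner of some outermost disk of $D$ is not a return.
\end{lemma}

\begin{proof}
Suppose that all these corners are returns. Since $Q$ separates, a family with a return has even size $N=2r$. Call the annulus between $x_r$ and $x_{r+1}$ its \emph{middle annulus}.

For $1\leq j\leq r$, a \emph{stack of height $j$} is a subarc of $\bdd D$ that meets $\bdd Q^*$ successively in
\[
x_{N+1-j},\dots,x_N,\ x_1,\dots,x_j,
\]
beginning and ending on these curves and passing from $x_N$ to $x_1$ by a return. Starting from either of its ends, a stack heads away from the middle annulus. Its family and height are determined by the curve on which that end lies.

Call the pieces of $D$ cut along $Q$ \emph{faces}, and fix an outermost face $f_0$. For an arc $a$ of $D\cap Q$, let $s(a)$ be the subarc of $\bdd D$ that $a$ cuts off on the side away from $f_0$. We show by induction on its number of corners that $s(a)$ is a stack.

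Let $f$ be the face adjacent to $a$ on that side. If $f$ is outermost, then $s(a)$ is a stack of height one. Otherwise $f$ has sides other than $a$, and each of them cuts off a stack. Choose one, $a'$, and let $j$ be the height of $s(a')$. The two corners of $f$ next to $a'$ head towards or into the middle annulus.

Suppose that $j<r$. These corners end on $x_{j+1}$ and $x_{N-j}$, where $\bdd D$ continues towards or into the middle annulus. No stack can begin there. So both corners end on $a$, and $s(a)$ is a stack of height $j+1$.

Suppose that $j=r$. Orient $\bdd D$ so that $s(a')$ runs from $x_{r+1}$ to $x_r$. The next corner of $f$ crosses the middle annulus from $x_r$ to $x_{r+1}$. If the next side of $f$ is not $a$, it cuts off another stack of height $r$, traversed in the same direction. Continue in both directions until $a$ is reached. We find that all $k\geq2$ corners of $f$ cross the middle annulus in the same direction, so $f$ is a Scharlemann cycle. Take the ball bounded by $Q$ on the side away from $f$, add the $1$--handle of $H$ inside the middle annulus, and add $\eta(f)$. The result is a punctured lens space with fundamental group $\mathbb Z/k$, which cannot lie in $S^3$. This completes the induction.

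Now let $a$ be the side of $f_0$. Both subarcs of $\bdd D$ cut off by $a$ are stacks. They leave a common end in opposite directions, a contradiction.
\end{proof}

The next lemma is modelled on part of the proof of \cite[Theorem 6.1]{GST}. It makes no assumption of minimality or irreducibility.

\begin{lemma}\label{lem:edge}
Let $J\cup e$ be a $\theta$--curve spine of $H$. Suppose that the edge $e$ lies in a bridge sphere $S$ for the knot $J$, and that $J$ meets $S$ in at least four points.
\begin{enumerate}
\item Suppose that the boundary of a properly embedded disk $C\subset B_+-J$ crosses $e$ exactly once. Then the bridges in $B_+$ have disjoint bridge disks missing the interior of $e$.
\item In any case, some bridge of $J$ has a bridge disk missing the interior of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose disjoint bridge disks that miss $C$. Remove their intersections with $e$ one at a time, starting nearest to $\bdd C$, by banding along $e$ to parallel copies of $C$.

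For (2), note that $S\cap H$ consists of meridian disks of $J$ and one essential disk $E_0\supset e$. On each side of $S$, the region adjacent to $\bdd E_0$ is a pair of pants if the ends of $e$ lie on different bridges, and a once-punctured torus if they lie on the same bridge. All other regions are annuli.

If $S^*$ compresses in $V$, then the compressing disk separates some bridge from $e$, and that bridge has the required disk. So assume that $S^*$ is incompressible. It suffices to find a disk $E\subset V$ on one side of $S$, bounded by an arc in $S^*$ and an essential arc $\beta$ in a region $R$, of one of the following three kinds.

(a) \emph{$R$ is an annulus, or $\beta$ joins $\bdd E_0$ to a meridian of $J$.} Then $\beta$ can be isotoped in $R$ to run straight along a bridge, and $E$ extends to the required bridge disk.

(b) \emph{$R$ is a pair of pants and both ends of $\beta$ lie on $\bdd E_0$.} Then $\beta$ is isotopic to an arc passing directly over $e$. So $E$ extends to a disk $C$ as in (1).

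(c) \emph{$R$ is a once-punctured torus around a bridge $b$.} The union of $\eta(b)$ with the ball on the other side of $S$ is a solid torus, and $\bdd E$ is an essential curve on it that bounds a disk outside it. Since we are in $S^3$, this curve is a longitude. Hence $\beta$ runs exactly once along $b$, and again $E$ extends to the required bridge disk.

If $E_0$ is nonseparating, then $S^*$ is parallel to a region by Proposition \ref{prop:mor}, and there is a disk of kind (a).

Suppose that $E_0$ is separating. Then the two meridians in the boundary of any pair of pants region are the extreme curves of a family. Choose an essential disk $D\subset V$ with $|\bdd D\cap\bdd S^*|$ minimal, and remove the closed curves of $D\cap S^*$.

If $D$ misses $S^*$, then $\bdd D$ is not parallel to a component of $\bdd S^*$, because $S^*$ is incompressible and is not a disk. So $\bdd D$ lies in a once-punctured torus region. Pushing a small arc of it across $\bdd E_0$ gives a disk of kind (c).

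Otherwise Lemma \ref{lem:return} gives an outermost disk whose corner is not a return. By Lemma \ref{lem:count}, that corner does not have both ends on one meridian of a pair of pants. So the disk is of kind (a), (b) or (c).
\end{proof}

We now return to the graph $\Gamma$ and the unperturbed sphere $S$.

\begin{lemma}\label{lem:pair}
Suppose that $\Gamma$ is in bridge position and that $\gamma$ meets $S$. Then there are a good upper shadow and a good lower shadow with disjoint interiors.
\end{lemma}

\begin{proof}
Choose an essential disk $D\subset V$ with $|\bdd D\cap\bdd S^*|$ minimal. This number is positive. Indeed, if $\bdd D$ missed a meridian of $\gamma$, then it would be a longitude of $K$ or a reducing curve cutting off $\eta(K)$, and $K$ would be trivial.

An \emph{upper trace} is one of the following, up to isotopy in $S^*$:
\begin{itemize}
\item the boundary of a compressing disk for $S^*$ in $V\cap B_+$;
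\item an arc in $S^*$ that cobounds a disk in $V\cap B_+$ with a corner of $\bdd D$ that is not a return.
\end{itemize}
Lower traces are defined in the same way.

An upper trace joining two different boundary curves is an upper shadow. It is good, since the corner of a shadow that is not good would be a return.

Any other upper trace separates $S^*$, and we claim that each side contains a good upper shadow. Take a cone decomposition missing the disk of the trace, by Lemma \ref{lem:cone}. If the trace is closed, then each side contains all the feet of some cone, and we choose a good shadow there. Suppose that the trace has both ends at a foot $p$ of a cone. It divides the other feet into two nonempty sets, in the same way as its corner does. If there are four feet, then by Lemma \ref{lem:count} each set contains a foot of the opposite kind to $p$, where the two kinds are feet in $K$ and feet in $\gamma$. So on each side, an arc in the boundary of the cone from $p$ to a suitable foot is a good shadow. This proves the claim.

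Next we find disjoint upper and lower traces. Each of $\Gamma\cap B_\pm$ has at least two components, since $K$ has at least two bridges on each side and $\gamma$ meets $S$. So $S^*$ has compressing disks $C_\pm\subset V\cap B_\pm$. By shrinking each of these in turn, we obtain a generic isotopy $D_t$ of $D$, fixing $\bdd D$, with $D_0\cap C_-=\emptyset$ and $D_1\cap C_+=\emptyset$.

Whenever $D_t$ is transverse to $S^*$, some component of $D_t\cap S^*$ is a trace. If some closed component is essential in $S^*$, take one that is innermost in $D_t$ among such components. Otherwise remove all closed components by disk swaps, which do not change the arcs, and apply Lemma \ref{lem:return}.

Choose one such trace in each interval of time between tangencies. List them in order, with $\bdd C_-$ at the start and $\bdd C_+$ at the end. The intersections just before and just after a tangency can be isotoped to be disjoint in $S^*$. So consecutive traces in the list can be made disjoint. The first is a lower trace and the last is an upper trace, so there are disjoint upper and lower traces.

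If the upper trace separates $S^*$, replace it by a good shadow on the side away from the lower trace. Then do the same for the lower trace.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof is by induction on the number $n$ of bridges.

Suppose first that $S$ is perturbed, and let $E_-$ be the lower of the two bridge disks. Pushing its bridge across $E_-$ into $B_+$ gives a knot $K'$, isotopic to $K$, for which $S$ is an $(n-1)$--bridge sphere. Carry the tunnel along, and level it in $S$ by induction. The reverse isotopy meets $S$ only in a small disk around $E_-\cap S$. This disk misses $K'$, so we can first push the level tunnel off it within $S$. The tunnel is then level for $K$.

Now let $S$ be unperturbed, and suppose that $\gamma$ cannot be levelled. Take a thinnest position. By Proposition \ref{prop:thin}, $\Gamma$ is in bridge position. By Lemma \ref{lem:key}, $\gamma$ meets $S$.

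A \emph{pair} will mean a good upper shadow $\alpha$ and a good lower shadow $\alpha'$ with disjoint interiors. It is \emph{exceptional} if both of the following hold:
\begin{itemize}
\item $\alpha$ and $\alpha'$ have exactly one common end $p$, and $p$ is the only point in which some edge $e\subset K$ of $\Gamma$ meets $S$;
\item of the two other ends, one lies in $K$ and one lies in $\gamma$.
\end{itemize}

\begin{claim}\label{claim:pair}
Some pair is not exceptional.
\end{claim}

\begin{proof}
Lemma \ref{lem:pair} gives a pair $(\alpha,\alpha')$. Suppose that it is exceptional. The ends of $e$ lie on opposite sides of $S$, so no component has four feet and every shadow is good.

Let $J$ be the knot formed by the two edges other than $e$. It has $S$ as a bridge sphere and meets $S$ in at least $2n\geq4$ points. Using the disks of the two shadows, slide the ends of $e$ along $J$ and isotope $e$ onto the arc $\alpha\cup\alpha'$. By Lemma \ref{lem:edge}, some bridge of $J$ has a bridge disk that misses the interior of this arc.

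Tilting $e$ slightly restores $\Gamma$. The bridge disk then gives a shadow $\alpha''$ for $\Gamma$ which does not end at $p$ and whose interior misses $\alpha\cup\alpha'$. Replace $\alpha$ or $\alpha'$ by $\alpha''$, according to the side on which it lies. The new pair does not have $p$ as a common end. The other edge in $K$ meets $S$ in $2n-1\geq3$ points. So the new pair is not exceptional.
\end{proof}

Take such a pair. By Lemma \ref{lem:arch}, we may assume that the lowest maximum $v$ is an arch over $\alpha$ and that the highest minimum $v'$ is an arch under $\alpha'$. There are three possibilities for $v$:
\begin{itemize}
\item if both ends of $\alpha$ lie in $K$, then $v$ is a maximum of $K$;
\item if exactly one end does, then $v$ is a vertex at which $K$ is monotone;
\item if neither does, then $v$ is a regular maximum of $\gamma$.
\end{itemize}
The same holds for $v'$. When the shadows share an end $p$, let $q$ and $r$ be the other ends of $\alpha$ and $\alpha'$. The moves below then take place in the vertical strip through $\alpha\cup\alpha'$.

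\medskip\noindent\textbf{Case 1.} All ends of $\alpha$ and $\alpha'$ lie in $K$.

The arches give an upper and a lower bridge disk for $K$ which meet only in common ends of the shadows. If there are no common ends, then $S$ is weakly reducible. If there is one, then $S$ is perturbed. If there are two, then $K$ is trivial. All of these are impossible, so in the remaining cases some end lies in $\gamma$.

\medskip\noindent\textbf{Case 2.} The shadows have no common end.

Push $v$ below $v'$. At most one of them is an extremum of $K$, so the bridge position of $K$ is preserved. Thus $c$ is unchanged and $i$ drops.

\medskip\noindent\textbf{Case 3.} The shadows have a common end $p\in\gamma$.

If $q$ and $r$ both lie in $K$, then $\gamma$ is the monotone arc from $v$ to $v'$. Slide its ends to $q$ and $r$. This carries $\gamma$ onto $\alpha\cup\alpha'$, which is a level arc, or a level loop if $q=r$.

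Otherwise we may assume by symmetry that $r\in\gamma$. Then $v'$ is a regular minimum, and $q\neq r$ because $\gamma$ contains no cycle. If $q\in\gamma$, cancel $v$ against $v'$. If $q\in K$, slide the vertex $v$ down to $q$ and straighten $\gamma$ along $\alpha\cup\alpha'$. This replaces $v$ and $v'$ by a single $Y$--vertex. In either case $c$ drops.

\medskip\noindent\textbf{Case 4.} The only common end $p$ lies in $K$.

By symmetry we may assume that $q\in\gamma$, so that $v$ is a vertex from which $\gamma$ descends. If $v'$ is a regular minimum of $K$, slide $v$ down along $K$ to $v'$. The two critical points become a single $Y$--vertex, and $c$ drops.

If $v'$ is a vertex, then the edge from $v$ to $v'$ meets $S$ only in $p$. Since the pair is not exceptional, $r\in\gamma$. The two ends of $\gamma$ therefore approach a monotone arc of $K$ from opposite sides of the strip. Slide them past each other. This puts the $\lambda$--vertex below the $Y$--vertex, so $c$ is unchanged and $i$ drops.

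\medskip
Every case gives a contradiction, and the theorem is proved. \qed

\section{How a level tunnel lies}\label{sec:char}

The following extends the basic dichotomy of \cite[Theorem 6.1]{GST} from minimal spheres to unperturbed ones.

\begin{theorem}
If $S$ is unperturbed, then $\gamma$ can be put in standard position or can be slid to a loop in $S$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $\gamma$ is an arc in $S$. By Lemma \ref{lem:edge}(2), some bridge $b$, say in $B_+$, has a bridge disk $E$ that misses the interior of $\gamma$.

If $b$ contains neither end of $\gamma$, push $\gamma$ slightly into $B_+$ and cut off $\eta(E)$. Then $\gamma$ lies in an upper system, and Lemma \ref{lem:key} applies.

If $b$ contains one end, then the frontier of $\eta(E)$ in $B_+$ crosses $\gamma$ once. So $\gamma$ is in standard position by Lemma \ref{lem:edge}(1).

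If $b$ contains both ends, slide one of them along $b$ to the other and push the added arc across $E$. The result is a loop in $S$.
\end{proof}

\section{Unperturbed spheres that are not minimal}

We now prove Theorem \ref{thm:nonminimal}. The knots are closures of braids studied by Malyutin and Netsvetaev \cite{MN} in connection with braid index; see also \cite{FH}. The test for strong irreducibility is in the spirit of Casson and Gordon's twisting construction.

Let $U$ be an unknot with disk pages $D_\theta$. Use polar coordinates $(r,\phi)$, $0\leq r\leq3$, on each page, and let $U'$ be the circle $r=0$. For small $\epsilon>0$, let $K$ be the union of the following four arcs, traversed in order.
\begin{enumerate}
\item Keep $\phi=0$, while $r$ increases from $1$ to $2$ and $\theta$ increases by $2\pi n-3\epsilon$.
\item Keep $r=2$, while $\phi$ increases by $2\pi m-\pi$ and $\theta$ increases by $\epsilon$.
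\item Keep $\phi=\pi$, while $r$ decreases to $1$ and $\theta$ increases by $\epsilon$.
\item Keep $r=1$, while $\phi$ increases by $\pi$ and $\theta$ increases by $\epsilon$.
\end{enumerate}

After a small perturbation, $r$ has one maximum and one minimum on $K$. So $K$ is in $1$--bridge position with respect to a standard torus, and hence has a tunnel. After a small perturbation, $K$ is also a closed $m$--braid about $U'$, so its bridge number is at most $m$.

Finally, $K$ is a closed $n$--braid about $U$. Let $S$ be the union of two pages that miss arcs (2)--(4), and let $B_-$ be the side containing those arcs. Then $S$ is an $n$--bridge sphere. We will show that it is strongly irreducible. Since $n\geq3$, it is then unperturbed, and $K$ is nontrivial by Otal's theorem that nonminimal bridge spheres of the unknot are perturbed \cite{Ot1}.

Regard $U$ as a curve in $S-K$. For curves $x,x'$ that cross $U$ essentially, let $d(x,x')$ be the diameter of their projections to the arc complex of the annular cover associated to $U$. We use the following facts from \cite[Section 2.4]{MM}.
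\begin{itemize}
\item The triangle inequality holds, and disjoint curves have $d\leq1$.
\item If no lift of $x$ that crosses the annulus meets such a lift of $x'$ more than once, then $d(x,x')\leq2$.
\item For the Dehn twist $T_U$ we have $d(x,T_U^kx)\geq|k|$.
\end{itemize}

Each of $B_\pm$ is a product of an $n$--punctured disk with an interval, with its vertical boundary collapsed to $U$. An arc in the disk from a puncture to the boundary sweeps out a bridge disk. We call the boundary in $S$ of a neighborhood of such a bridge disk a \emph{vertical curve} for that ball.

\begin{lemma}\label{lem:spiral}
Let $y$ be a vertical curve for $B_+$. Let $x$ cross $U$ essentially, and suppose that $x$ is disjoint from or equal to the boundary of a compressing disk $\Delta\subset B_+$. Then $d(x,y)\leq2$. The same holds for $B_-$.
\end{lemma}

\begin{proof}
Extend $y$ to curves $y=y_1,\dots,y_{n-1}$ bounding product disks that cut $B_+$ into a row of $n$ balls, each containing one bridge. They cut $S$ into two twice-punctured disks and $n-2$ twice-punctured annuli. In each annulus, $U$ has two spanning arcs, which together separate the two punctures. Realize all curves as geodesics in a hyperbolic metric on $S-K$.

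If $d(x,y)>2$, then in the universal cover a lift of $x$ crosses two lifts of $y$ that differ by a translation along a lift $\widetilde U$ of $U$. It therefore crosses every lift of every $y_j$ that meets $\widetilde U$ between them. So in each of the annuli, $x$ contains arcs parallel to both spanning arcs of $U$. In particular, $x$ crosses every essential curve disjoint from the $y_j$, and it crosses each $y_j$. Hence $\bdd\Delta$ crosses some $y_j$.

Remove closed curves of intersection between $\Delta$ and the product disks, and take an outermost subdisk of $\Delta$. It lies in one of the $n$ balls and misses the bridge there. So it meets $S$ in an essential arc, with both ends on one $y_j$, that does not separate the two punctures. There is no such arc in a twice-punctured disk. In a twice-punctured annulus, such an arc must cross one of the two spanning arcs of $x$. This is a contradiction.
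\end{proof}

Identify the two pages of $S$ through $B_+$, so that the punctures lie in a row on the ray $\phi=0$. Let $z$ be the vertical curve for $B_-$ obtained from the radial arc that joins the outermost puncture to $U$ in the page just before arc (2).

In passing through $B_-$, this puncture makes $m-1$ full turns and one half turn around the others, and then becomes the innermost puncture. Hence $z=T_U^{\pm(m-1)}z_0$, where $z_0$ surrounds an arc of the following form. It runs radially from the outermost puncture of one page to $U$, then halfway along $U$, and then in the other page along the ray $\phi=\pi$ and through the center to the innermost puncture. Join a middle puncture to the other half of $U$. This gives a vertical curve $y$ for $B_+$ that is disjoint from $z_0$.

Suppose that $S$ has disjoint compressing disks $\Delta_\pm\subset B_\pm$, and put $x=\bdd\Delta_-$. The punctured pages are incompressible in $B_--K$, so $x$ crosses $U$ essentially. Applying Lemma \ref{lem:spiral} to both balls gives
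\[
m-1\leq d(z_0,z)\leq d(z_0,y)+d(y,x)+d(x,z)\leq1+2+2.
\]
This contradicts $m\geq7$, and proves Theorem \ref{thm:nonminimal}. \qed

\section{Systems of tunnels that cannot be levelled}

A \emph{system of $t$ tunnels} is a graph $G$ such that $H=\eta(K\cup G)$ is a genus $t+1$ handlebody whose exterior $V$ is also a handlebody. It \emph{can be levelled in $S$} if $H$ is isotopic, preserving $K$, to $\eta(K\cup G')$ for some graph $G'\subset S$. It is \emph{stabilized} if there are disks in $H-K$ and in $V$ whose boundaries cross exactly once.

\begin{lemma}\label{lem:euler}
A system of $t\geq2n$ tunnels that can be levelled in an $n$--bridge sphere is stabilized.
\end{lemma}

\begin{proof}
Assume that $G\subset S$, and include all $2n$ points of $K\cap S$ as vertices of $G$. Then $-t=\chi(K\cup G)=\chi(G)-2n$, so $\chi(G)\leq0$. Hence at least two components of $S-G$ are disks. Choose one. Some edge of $G$ has this disk on exactly one side. The disk gives a disk in $V$ whose boundary crosses a meridian of that edge once.
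\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
The construction adapts one used for closed manifolds by Kobayashi \cite{Ko} and by Kobayashi and Rieck \cite{KR}.

Put the Whitehead link $O\cup K$ in $2$--bridge position. Tube the punctured bridge sphere along the upper bridge of $K$. The result is a twice-punctured torus $T$ that divides the link exterior into two parts. The upper part $X_+$ is a genus two handlebody. The lower part $X_-$ is the boundary sum of a solid torus and a collar of $\bdd\eta(K)$. The annulus $A_\pm=X_\pm\cap\bdd\eta(O)$ is longitudinal in a solid torus summand of $X_\pm$.

Let $J$ be the $(2,2g+1)$ torus knot, with fiber $\Sigma$ of genus $g$. Two fibers cut its exterior into copies $M_\pm$ of $\Sigma\times I$. Glue this exterior to $\bdd\eta(O)$, interchanging meridian and longitude and matching the vertical boundary of $M_\pm$ with $A_\pm$. We obtain the exterior of the untwisted Whitehead double of $J$, which we again call $K$. Its bridge number is $4$ by Schubert's theorem \cite{Sc}.

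The union $V=X_+\cup M_+$ is a handlebody of genus $2g+1$. The union $C=X_-\cup M_-$ is the boundary sum of $M_-$ and a collar of $\bdd\eta(K)$. So we have a system of $2g$ tunnels. By Lemma \ref{lem:euler} it is enough to show that this system is not stabilized. If it were, there would be disjoint essential disks $D_+\subset V$ and $D_-\subset C$.

Isotope these disks, keeping them disjoint, so that their boundaries meet $\bdd T$ minimally and $D_\pm\cap A_\pm$ contains no closed curves. Let $E_\pm$ be an outermost subdisk cut off from $D_\pm$ by $A_\pm$, or $D_\pm$ itself if it misses $A_\pm$. It does not lie in $M_\pm$. For if it did, its arc in $A_\pm$, if any, would have both ends on one boundary circle, and a fiber would compress in $M_\pm$. So $E_\pm$ is an essential disk in $X_\pm$, and $b_\pm=\bdd E_\pm\cap T$ are disjoint essential arcs or curves in $T$.

Let $\beta\subset T$ be the arc in which the lower bridge disk of $O$ meets $T$. That bridge disk is the only nonseparating disk in $X_-$, up to isotopy. The only separating disk in $X_-$ that misses $A_-$ is the frontier of a neighborhood of the bridge disk and $A_-$. Its boundary cuts off from $T$ a pair of pants containing $\beta$.

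Consequently $b_-$ is isotopic to $\beta$, to that boundary curve, or to an essential arc in the pair of pants with both ends on one component of $\bdd T$. In each case $b_+$, being disjoint from $b_-$, can be isotoped off $\beta$.

Close up $\beta$ by a spanning arc of $A_+$ to get a curve $\widehat\beta\subset\bdd X_+$. Since $\bdd E_+$ meets $A_+$ in at most one arc, we can choose $\widehat\beta$ to meet $\bdd E_+$ at most once. It follows that $\widehat\beta$ represents a power of a primitive element of the free group $\pi_1(X_+)$.

Let $x,y$ be the basis given by meridians of the upper bridges of $O$ and $K$. In the standard $2$--bridge diagram of the Whitehead link, of type $(8,3)$, the curve $\widehat\beta$ reads
\[
y\,x\,y^{-1}x^{-1}y^{-1}x\,y\;x^k
\]
for some integer $k$. This word is cyclically reduced and contains both $y$ and $y^{-1}$. But a cyclically reduced primitive word in a free group of rank two never contains a generator with both signs \cite{CMZ}, and so neither do its powers. This contradiction completes the proof.
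\end{proof}

\section{A remark on links}\label{sec:links}

\begin{theorem}
Let $L$ be a two-component link with both components knotted. Then every tunnel $\gamma$ of $L$ can be levelled in every bridge sphere of $L$.
\end{theorem}

Here $\gamma$ joins the two components, so its meridian separates $H$. The link is not split, since by Haken's lemma a split link with a tunnel is trivial. We need a substitute for Proposition \ref{prop:mor}. The following is a variant of a proposition in \cite[Section 2]{ST2}.

\begin{lemma}\label{lem:link}
Let $Q$ be a sphere that meets $\Gamma=L\cup\gamma$ transversally in a nonempty set. If $Q^*$ is incompressible in $V$, then $Q$ bounds a cone.
\end{lemma}

\begin{proof}
Induct on $|Q\cap\Gamma|$. If $Q$ misses $\gamma$, apply Proposition \ref{prop:mor}. Otherwise each region is an annulus, a pair of pants or a once-punctured torus. The surface $Q^*$ is not a disk, since $L$ is not split. So it has a $\bdd$--compressing disk, which meets some region in an essential arc.

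If the region is an annulus, then $Q^*$ is a $\bdd$--parallel annulus. If it is a once-punctured torus, then it surrounds a component of $L$ that misses $Q$. The $\bdd$--compressing disk and a disk in $Q$ then combine to show that this component is unknotted, which is excluded.

So suppose that the region is a pair of pants. The $\bdd$--compression yields one or two incompressible planar surfaces with meridional boundary, each with fewer boundary curves than $Q^*$. By induction they are $\bdd$--parallel. The surface $Q^*$ is recovered by adding a band along an arc in $F$. If that arc lies outside the parallelisms, then $Q^*$ is $\bdd$--parallel. If it lies inside one, then all of $Q^*$ lies in that product, with its boundary on one end. Again $Q^*$ is $\bdd$--parallel, by \cite[Corollary 3.2]{W}.
\end{proof}

\begin{proof}[Proof of the theorem]
Gordon and Reid \cite{GR} show that a tunnel number one link with an essential meridional planar surface contains a Hopf tangle, and so has an unknotted component. Hence Theorem \ref{thm:hs} again shows that unperturbed bridge spheres of $L$ are strongly irreducible.

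Now repeat the proof of Theorem \ref{thm:main} with $L$ in place of $K$ and Lemma \ref{lem:link} in place of Proposition \ref{prop:mor}. Each contradiction in which $K$ was trivial now says that $L$ is split or has an unknotted component. The two vertices lie on different components of $L$. So if $\gamma$ meets $S$, no component of $\Gamma\cap B_\pm$ has four feet and no pair is exceptional. Claim \ref{claim:pair} then follows directly from Lemma \ref{lem:pair}, and Lemma \ref{lem:edge} is not needed. The remaining steps are unchanged.
\end{proof}

\end{document}
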